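\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\f}{\varphi}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[A local-to-global characterization of basis graphs]{A short proof of the local-to-global characterization of basis graphs of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chalopin, Chepoi, and Osajda proved that basis graphs of matroids can be recognized from local conditions and the simple connectivity of their triangle-square complexes. We give a short, self-contained proof. The local conditions provide a Euclidean chart on each ball of radius $2$, simple connectivity glues the charts together, and the coordinates of the resulting map are the elements of the matroid. Maurer's metric characterization and the redundancy of its link condition are not used; both follow from the proof.
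\end{abstract}

\maketitle

\section{Introduction}

A \emph{matroid} is a nonempty family $\mathcal B$ of subsets of a finite set, its \emph{bases}, such that whenever $A,B\in\mathcal B$ and $a\in A\setminus B$, some $b\in B\setminus A$ satisfies $A\sd\{a,b\}\in\mathcal B$. Joining two bases when their symmetric difference has two elements gives the \emph{basis graph} of the matroid.

Maurer \cite{Mau} described basis graphs by three conditions. The \emph{interval condition} restricts the common neighbors of two vertices at distance $2$. The \emph{link condition} asks the neighbors of a vertex to induce the line graph of a finite bipartite graph. The \emph{positioning condition}, the only global one, relates the distances from an arbitrary vertex to the four corners of a square. Maurer conjectured that the link condition is superfluous. He also conjectured that the positioning condition can be traded for the simple connectivity of the complex $X(G)$ obtained by filling the triangles and squares of the graph $G$. The latter conjecture is false as stated \cite{DHT}. Chalopin, Chepoi, and Osajda showed that it becomes true if a local part of the positioning condition is retained. (Definitions are in Section~\ref{s:prel}.)

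\begin{theorem}[{\cite[Theorem 2]{CCO}}]\label{main}
The following properties of a graph $G$ are equivalent:
\begin{enumerate}[(i)]
\item $G$ is the basis graph of a matroid;
\item $X(G)$ is simply connected, and each ball of radius $3$ of $G$ is isomorphic to a ball of radius $3$ of some matroid basis graph;
\item $X(G)$ is simply connected, the interval and local positioning conditions hold in $G$, and some vertex of $G$ has finite degree.
\end{enumerate}
\end{theorem}

The proof in \cite{CCO} has three parts. The universal cover of $X(G)$ is built ball by ball, by an induction that carries six invariants and requires a long case analysis; this gives the positioning condition. A separate argument excludes odd wheels and gives the link condition. Finally, the matroid is supplied by Maurer's theorem, whose proof is another induction over distance levels. The method has been adapted to other classes of graphs \cite{CCHO,CCG}, and the theorem has been applied to distributed recognition \cite{CCK}. Ding and Kim \cite{DK} recently gave a polyhedral proof that (i) implies simple connectivity. We know of no other proof of the difficult implication (iii)$\Rightarrow$(i).

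Here we prove Theorem~\ref{main} by constructing the matroid directly, with no covering space and no appeal to Maurer's theorem. The characteristic vectors of two bases at distance $k$ are at Euclidean distance $\sqrt{2k}$. The local conditions suffice to reproduce this picture near each vertex. Since a Euclidean configuration is determined by its distances, neighboring pictures fit together in exactly one way, and this rigidity replaces the case analysis. Two further results of \cite{CCO} follow. The first is Maurer's characterization with the link condition removed.

\begin{corollary}\label{c:link}
A connected graph is a matroid basis graph exactly when it has a vertex of finite degree and satisfies the interval and positioning conditions.
\end{corollary}

\begin{corollary}\label{c:cover}
If a connected graph $G$ has a vertex of finite degree and satisfies the interval and local positioning conditions, then the universal cover of $X(G)$ has a matroid basis graph as its $1$--skeleton. In particular, $\pi_1(X(G))$ is finite.
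\end{corollary}

Several of our tools are borrowed. Representing edges by vectors of squared length $2$ is familiar from basis polytopes \cite{GGMS} and from the root representations of distance-regular graphs due to Neumaier and Terwilliger; see \cite[Chapter 3]{BCN} and \cite{Ter}. The gluing is a discrete form of the developing map of a geometric structure \cite[Section 3.4]{Thu}. Reading the ground set off a single link goes back to \cite{Mau}, and to \cite{Che} for even $\Delta$--matroids. The convexity argument of Lemma~\ref{l:convex} is adapted from Bandelt and Chepoi \cite{BC}. The main new step is that the local positioning condition yields charts with trivial holonomy around triangles and squares (Lemmas~\ref{l:chart} and~\ref{l:flat}).

\medskip\noindent
{\bf Article's structure.} Section~\ref{s:prel} contains the definitions, three elementary lemmas, and the easy implications of Theorem~\ref{main}. The remaining implication is proved in Section~\ref{s:main}. Section~\ref{s:ext} treats the corollaries and even $\Delta$--matroids.

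\section{Preliminaries}\label{s:prel}

\subsection{Graphs}
Throughout, $G$ is a connected simple graph, possibly infinite, with vertex set $V$, adjacency $\sim$, and distance $d$. We write $B_r(v)$ for the ball of radius $r$ with center $v$. As a graph it is the induced subgraph rooted at $v$, so isomorphisms of balls respect centers. The \emph{link} of $v$ is the subgraph induced by its neighbors. A \emph{square} $xpyq$ is an induced $4$--cycle, and its \emph{diagonals} are $\{x,y\}$ and $\{p,q\}$.

The \emph{interval condition} requires that any $x,y$ with $d(x,y)=2$, together with their common neighbors, induce a square, a pyramid (a $4$--wheel), or an octahedron. Equivalently, the common neighbors induce two isolated vertices, a path on three vertices, or a $4$--cycle. In particular:
\begin{itemize}
\item[(I1)] $\{x,y\}$ is a diagonal of a square;
\item[(I2)] each common neighbor of $x,y$ is nonadjacent to at most one other;
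\item[(I3)] no three common neighbors of $x,y$ are pairwise adjacent.
\end{itemize}

A function $h$ is \emph{balanced on} a square $xpyq$ if $h(x)+h(y)=h(p)+h(q)$, and is \emph{balanced} if this holds for every square. The \emph{positioning condition} says that all the functions $d(z,\cdot)$ are balanced. The \emph{local positioning condition} says that $d(z,\cdot)$ is balanced on $xpyq$ whenever $d(z,x)=d(z,y)=2$.

In the next two lemmas, $G$ satisfies the interval and local positioning conditions.

\begin{lemma}\label{l:pos}
The function $d(z,\cdot)$ is balanced on every square that has a diagonal in $B_2(z)$.
\end{lemma}

\begin{proof}
Let $xpyq$ be a square with $x,y\in B_2(z)$. The claim is clear if $z$ is one of its vertices, so suppose it is not. The local positioning condition applies unless $z$ is adjacent to $x$ or $y$, so assume $z\sim x$. Then $p,q\in B_2(z)$, and for the same reason we may assume $z\sim p$. If $z\sim y$, then (I2) for $x,y$ gives $z\sim q$, because $q\nsim p$. Symmetrically, $z\sim q$ implies $z\sim y$. Hence $d(z,y)=d(z,q)$.
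\end{proof}

The next proof combines two observations from \cite[Lemma 2.1 and Theorem 4]{CCO} with Krausz's classical description of line graphs by cliques.

\begin{lemma}\label{l:link}
The link of any vertex $v$ is the line graph of a triangle-free simple graph, which is finite if $v$ has finite degree.
\end{lemma}

\begin{proof}
Let $u\sim v$, and let $C$ be the set of common neighbors of $u$ and $v$. There is no induced path $xzy$ in $C$, since $u,v,z$ would violate (I3). Suppose that $C$ contains three pairwise nonadjacent vertices $x,y,z$. The common neighbors of $x,y$ span the edge $uv$, so by the interval condition this edge extends among them to an induced path $tuv$ or $uvt$. By symmetry assume the former. Then $xvyt$ is a square with $d(z,x)=d(z,y)=2$ and $d(z,v)+d(z,t)\le3$, which is impossible.

So $C$ induces a disjoint union of at most two cliques. Hence each vertex of the link of $v$ lies in one or two maximal cliques of the link, and each edge lies in exactly one. Let $P_u$ be the set of maximal cliques containing $u$, completed by a new symbol private to $u$ if there is only one. Then $|P_u|=2$, and for $u\ne u'$ the size of $P_u\cap P_{u'}$ is $1$ if $u\sim u'$ and $0$ otherwise. The pairs $P_u$ are the edges of the required graph. It has no triangle, because three pairwise adjacent vertices of the link lie in a common maximal clique.
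\end{proof}

\subsection{Triangle-square complexes}
The complex $X(G)$ is obtained by attaching a $2$--cell to each triangle and each square of $G$. Homotopies of walks keep the ends fixed. Two walks are homotopic in $X(G)$ exactly when they are related by inserting and deleting backtracks $uvu$ and boundary walks of triangles and squares; see \cite[Proposition 1.26]{Hat}. Every closed walk of length at most $4$ is null-homotopic.

A function $h$ is \emph{convex} along a walk $x_0,\dots,x_n$ if the increments $h(x_i)-h(x_{i-1})$ are nondecreasing in $i$. The following is a homotopy version of \cite[Lemma 1]{BC}.

\begin{lemma}\label{l:convex}
Suppose that $G$ satisfies \textup{(I1)} and that $h\colon V\to\{0,1,2,\dots\}$ is balanced. Then every walk is homotopic to a walk of no greater length along which $h$ is convex. In particular, $h$ is convex along some shortest path between any two given vertices.
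\end{lemma}

\begin{proof}
Among the shortest walks in the homotopy class, choose $x_0,\dots,x_n$ minimizing $\sum_i h(x_i)$. Let $0<i<n$. As the walk cannot be shortened, $d(x_{i-1},x_{i+1})=2$, so there is a square $x_{i-1}\,p\,x_{i+1}\,q$. Replacing $x_i$ by $p$ or by $q$ preserves the length and the homotopy class. Therefore
\[
2h(x_i)\le h(p)+h(q)=h(x_{i-1})+h(x_{i+1}).\qedhere
\]
\end{proof}

If $d(o,\cdot)$ is convex along a closed walk based at $o$, then it vanishes on that walk, and the walk is trivial. Thus Lemma~\ref{l:convex} shows:
\begin{equation}\label{e:sc}
\text{(I1) and the positioning condition imply that $X(G)$ is simply connected.}
\end{equation}

\subsection{Exact maps}
Let $\f$ map a subset of $V$ to a real inner product space. We call $\f$ \emph{exact} on a pair $x,y$ if
\[
\|\f(x)-\f(y)\|^2=2d(x,y),
\]
and exact on a set if it is exact on all its pairs. Here $d$ is always the distance in the whole of $G$. We use two facts of Euclidean geometry.
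\begin{itemize}
\item[(E1)] If $\f$ and $\psi$ are exact on $S$, there is a unique affine isometry $g$ between the affine hulls of $\f(S)$ and $\psi(S)$ such that $g\f=\psi$ on $S$. In particular, $\f$ and $\psi$ satisfy the same affine relations on $S$.
\item[(E2)] If $\f$ is exact on a square $xpyq$, then $\f(x)+\f(y)=\f(p)+\f(q)$, and the function $\|\f(\cdot)-\xi\|^2$ is balanced on this square for every point $\xi$.
\end{itemize}
For (E1), fix $s\in S$ and note that the families $\f(x)-\f(s)$ and $\psi(x)-\psi(s)$, $x\in S$, have the same Gram matrix. Affine hulls consist of finite combinations, so $S$ may be infinite. For (E2), the image is a planar square of side $\sqrt2$ by (E1), and both identities hold for every rectangle.

\subsection{The easy implications}\label{s:easy}
Let $G$ be a basis graph. By the exchange property, all bases have the same size and $|A\sd B|=2d(A,B)$. So the map sending a basis to its characteristic vector is exact on $V$, and (E2) gives the positioning condition. If $d(A,B)=2$, the common neighbors of $A,B$ are the bases $(A\cap B)\cup\{a,b\}$ with $a\in A\setminus B$ and $b\in B\setminus A$. The pairs $ab$ that occur are edges of a $K_{2,2}$, and by the exchange property they cover its four vertices. They therefore include two disjoint edges, which gives the interval condition. Now \eqref{e:sc} proves (i)$\Rightarrow$(ii).

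The interval condition for $x,y$ can be read in $B_3(x)$, and the local positioning condition for $z$ can be read in $B_3(z)$. Both hold in basis graphs, and basis graphs are finite. This proves (ii)$\Rightarrow$(iii).

\section{Proof of Theorem \ref{main}}\label{s:main}

\subsection{Structure of the construction}
Assume (iii). For each vertex $v$, use Lemma~\ref{l:link} to identify the neighbors $u$ of $v$ with the edges $P_u$ of a graph with vertex set $L_v$. Put $\f_v(v)=0$, and let $\f_v(u)\in\ell^2(L_v)$ be the characteristic vector of $P_u$. Then $\f_v$ is exact on $B_1(v)$. Denote by $E_v$ the affine hull of $\f_v(B_1(v))$.

Fix a vertex $o$ of finite degree. Let $H$ be the finite triangle-free graph chosen for $o$, and put $L=L_o$. The heart of the proof is the following statement.

\begin{proposition}\label{p:dev}
There is a map $\f\colon V\to E_o\subseteq\mathbb R^L$ that agrees with $\f_o$ on $B_1(o)$ and is exact on every pair at distance at most $2$.
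\end{proposition}

We prove it in the next two subsections. We then show that the values of $\f$ are characteristic vectors of sets with an exchange property. Finally, we show that $H$ is bipartite, which turns these sets into the bases of a matroid.

\subsection{The charts}

\begin{lemma}\label{l:chart}
The map $\f_v$ extends to a map $B_2(v)\to E_v$ that is exact on a pair $x,y\in B_2(v)$ whenever
\begin{enumerate}[\quad\rm(a)]
\item one of $x,y$ lies in $B_1(v)$, or
\item $d(x,y)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $x$ with $d(v,x)=2$, choose a square $vpxq$ and set $\f_v(x)=\f_v(p)+\f_v(q)$. The two summands are orthogonal, so $\f_v$ is exact on this square. Put
\[
D(x,y)=\|\f_v(x)-\f_v(y)\|^2-2d(x,y).
\]
Since $D$ vanishes on pairs in $B_1(v)$, we may assume that $d(v,x)=2$. Let $vpxq$ be the square chosen for $x$. The ball $B_2(y)$ contains its diagonal $\{p,q\}$ in case (a), and its diagonal $\{v,x\}$ in case (b). In both cases Lemma~\ref{l:pos} and (E2) give
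\[
D(x,y)=D(p,y)+D(q,y)-D(v,y).
\]
In case (a) the right side is zero because $p,q,v,y\in B_1(v)$. In case (b) it is zero by case (a).
\end{proof}

From now on $\f_v$ denotes this extension, the \emph{chart} at $v$. By (b) and (E2),
\begin{equation}\label{e:par}
\f_v(x)=\f_v(p)+\f_v(q)-\f_v(u)\quad\text{for every square $upxq$ in $B_2(v)$.}
\end{equation}

\subsection{Gluing the charts}
Let $u\sim v$. Both $\f_u$ and $\f_v$ are exact on $B_1(u)$, by Lemma~\ref{l:chart}(b). So (E1) gives an affine isometric embedding $g_{vu}\colon E_u\to E_v$ with $g_{vu}\f_u=\f_v$ on $B_1(u)$. In fact,
\begin{equation}\label{e:trans}
g_{vu}\f_u=\f_v\quad\text{on }B_2(u)\cap B_2(v).
\end{equation}
Indeed, if $x\in B_2(v)$ and $d(u,x)=2$, take a square $upxq$. It lies in both balls, and $u,p,q\in B_1(u)$, so it suffices to apply \eqref{e:par} to both charts.

\begin{lemma}\label{l:flat}
The maps $g_{vu}$ satisfy:
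\begin{enumerate}[\quad\rm(a)]
\item $g_{uv}g_{vu}=\mathrm{id}$ for every edge $uv$;
\item $g_{wv}g_{vu}=g_{wu}$ for every triangle $uvw$;
\item $g_{wu}g_{uv}=g_{wu'}g_{u'v}$ for every square $vuwu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b), all the charts involved are defined on $B_1(u)$. By \eqref{e:trans} the two sides agree on $\f_u(B_1(u))$, hence on its affine hull $E_u$.

For (c), put $g=g_{wu}g_{uv}$ and $g'=g_{wu'}g_{u'v}$. It suffices to show that $g\f_v(x)=g'\f_v(x)$ for $x\in B_1(v)$. Such an $x$ lies in $B_2(u)\cap B_2(u')$. If also $x\in B_2(w)$, then both sides equal $\f_w(x)$ by \eqref{e:trans}.

Otherwise $d(x,w)=3$, and so $d(x,u)=d(x,u')=2$. Choose squares $upxq$ and $u'p'xq'$. The set $S=\{u,p,q,u',p',q'\}$ lies in $B_2(v)\cap B_2(w)$. By Lemma~\ref{l:chart}, both $\f_v$ and $\f_w$ are exact on $S$: the vertices $u,u'$ are adjacent to $v$ and to $w$, while $p,q,p',q'$ have the common neighbor $x$. By \eqref{e:par},
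\[
\f_v(p)+\f_v(q)-\f_v(u)=\f_v(x)=\f_v(p')+\f_v(q')-\f_v(u').
\]
By (E1), the two outer expressions remain equal when $\f_v$ is replaced by $\f_w$. By \eqref{e:trans}, we have $g\f_v=\f_w$ on $B_1(u)$ and $g'\f_v=\f_w$ on $B_1(u')$. Hence
\[
g\f_v(x)=\f_w(p)+\f_w(q)-\f_w(u)=\f_w(p')+\f_w(q')-\f_w(u')=g'\f_v(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dev}]
Composing the transition maps along a walk from $v$ to $o$ gives an isometry $g_v\colon E_v\to E_o$. By Lemma~\ref{l:flat} and simple connectivity, $g_v$ does not depend on the walk. Put $\f(v)=g_v\f_v(v)$. For $x\sim v$ we get
\[
\f(x)=g_vg_{vx}\f_x(x)=g_v\f_v(x).
\]
Thus $\f=g_v\f_v$ on $B_1(v)$, and $\f$ is exact on this ball. Every pair at distance at most $2$ lies in such a ball. Finally, $g_o=\mathrm{id}$.
\end{proof}

\subsection{The exchange property}
By (E2), every coordinate of $\f$ is a balanced function on $G$.

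\begin{lemma}\label{l:01}
Each $\f(x)$ is the characteristic vector of a set $F_x\subseteq L$.
\end{lemma}

\begin{proof}
This holds on $B_1(o)$. As $G$ is connected, it is enough to show that if it holds on $B_1(v)$, then it holds on $B_2(v)$. Let $d(v,x)=2$ and take a square $vpxq$. The $0/1$ vectors $\f(p)$ and $\f(q)$ each differ from $\f(v)$ in two coordinates. They differ from each other in four, so these two pairs of coordinates are disjoint. Hence $\f(x)=\f(p)+\f(q)-\f(v)$ is the $0/1$ vector obtained from $\f(v)$ by changing all four.
\end{proof}

Put $\cF=\{F_x:x\in V\}$.

\begin{lemma}\label{l:exch}
For all $x,y\in V$:
\begin{enumerate}[\quad\rm(a)]
\item $|F_x\sd F_y|=2d(x,y)$;
\item for each $a\in F_x\sd F_y$ there is $b\in F_x\sd F_y$, $b\neq a$, with $F_x\sd\{a,b\}\in\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $x\ne y$. For $a\in L$, let $h_a(z)$ be $1$ if $a\in F_x\sd F_z$, and $0$ otherwise. This function is a coordinate of $\f$, or one minus a coordinate, so it is balanced.

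(a) By Lemma~\ref{l:convex}, the function $z\mapsto|F_x\sd F_z|=\sum_a h_a(z)$ is convex along some shortest path from $x$ to $y$. Its first increment is $2$ and no increment exceeds $2$. So all increments equal $2$.

(b) Take a shortest path $x,x_1,\dots,y$ along which $1-h_a$ is convex. This function goes from $1$ to $0$, so its first increment is negative. Thus $F_{x_1}=F_x\sd\{a,b\}$ for some $b\ne a$. By (a) we have $|F_{x_1}\sd F_y|=|F_x\sd F_y|-2$, so $b\in F_x\sd F_y$.
\end{proof}

\subsection{The matroid}
To show that $H$ is bipartite, we shorten an odd cycle by two, as is done for wheels in \cite[Proposition 3.1]{CCO}. With the sets $F_x$ available, this takes a single pivot, a standard operation for $\Delta$--matroids \cite{Mof}. The pivot is justified by a small case of the unique matching argument, cf.\ \cite{Kro}.

\begin{lemma}\label{l:bip}
The graph $H$ is bipartite.
\end{lemma}

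\begin{proof}
For $v\in V$, let $H_v$ be the graph on $L$ whose edges are the pairs $P$ with $F_v\sd P\in\cF$. By Lemma~\ref{l:exch}(a), the link of $v$ is the line graph of $H_v$, and $H_o=H$. Consider the odd cycles that lie in a component of some $H_v$ with at least four vertices. If $H$ is not bipartite, such cycles exist, since $H$ is triangle-free. Let $C=a_1a_2\dots a_k$ be a shortest one, lying in $H_v$.

Suppose $k=3$. After renumbering, $H_v$ has an edge $a_1b$ with $b\notin C$. The neighbors of $v$ given by $a_1b$ and $a_2a_3$ are at distance $2$. Their common neighbors include $v$ and the vertices given by $a_1a_2$ and $a_1a_3$, contrary to (I3). So $k\ge5$, and by minimality $C$ has no chord.

Let $u$ be the vertex with $F_u=F_v\sd\{a_1,a_2\}$. We claim that $a_3a_4\dots a_k$ is a cycle of $H_u$. Let $bc$ be one of the pairs $a_3a_4,\dots,a_{k-1}a_k,a_ka_3$, and put $T=\{a_1,a_2,b,c\}$. Then $T$ splits into two edges $P,Q$ of $C$: these are $a_ka_1$ and $a_2a_3$ if $bc=a_ka_3$, and $a_1a_2$ and $bc$ otherwise. There is no other splitting of $T$ into two edges of $H_v$, since it would create a $4$--cycle on vertices of the chordless cycle $C$.

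The vertices with sets $F_v\sd P$ and $F_v\sd Q$ are at distance $2$, so they form a diagonal of a square. Write the sets on the other diagonal as $F_v\sd R$ and $F_v\sd R'$. As the coordinates of $\f$ are balanced, $R$ and $R'$ are disjoint with union $T$. They have even size by Lemma~\ref{l:exch}(a). They cannot both have size $2$, for they would then form a second splitting of $T$ into edges of $H_v$. So one of them is $T$, and $F_u\sd\{b,c\}=F_v\sd T\in\cF$. This proves the claim.

Moreover, $a_1a_3$ is an edge of $H_u$, because $F_u\sd\{a_1,a_3\}=F_v\sd\{a_2,a_3\}$. So the new cycle, of length $k-2$, lies in a component with at least four vertices. This contradicts the choice of $C$.
\end{proof}

Let $A\subseteq L$ be one side of a bipartition of $H$, and put $A_x=A\sd F_x$. Then
\[
|A_x|-|A|=\sum_{a\in L\setminus A}\f(x)_a-\sum_{a\in A}\f(x)_a .
\]
The linear form on the right vanishes on $\f_o(B_1(o))$, since each edge of $H$ has exactly one end in $A$. It therefore vanishes on $E_o$, and all the sets $A_x$ have the same size.

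Note that $A_x\sd A_y=F_x\sd F_y$. Given $a\in A_x\setminus A_y$, Lemma~\ref{l:exch}(b) provides $b\in A_x\sd A_y$, $b\ne a$, and a vertex $z$ with $A_x\sd\{a,b\}=A_z$. Since $|A_z|=|A_x|$, we have $b\in A_y\setminus A_x$. So the sets $A_x$ are the bases of a matroid on the finite set $L$. By Lemma~\ref{l:exch}(a), the map $x\mapsto A_x$ is an isomorphism from $G$ onto its basis graph. This proves (iii)$\Rightarrow$(i), and with it Theorem~\ref{main}.\qed

\section{Consequences and extensions}\label{s:ext}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{c:link}]
Necessity was shown in Section~\ref{s:easy}. Sufficiency follows from \eqref{e:sc} and Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cover}]
We first check that closed walks of length at most $5$ in $G$ are null-homotopic. Only an induced cycle $vaxzb$ needs an argument. Take a square $vpxq$. Lemma~\ref{l:pos} gives $d(z,p)+d(z,q)=3$, so we may assume $z\sim p$. The cycle then decomposes into the closed walks $vaxpv$, $pxzp$, and $vpzbv$, each of length at most $4$.

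Let $\widetilde G$ be the $1$--skeleton of the universal cover. Closed walks of length at most $5$ lift to closed walks in $\widetilde G$. Hence the projection $\widetilde G\to G$ preserves all distances that are at most $3$. For two vertices at distance $2$, it also maps their common neighbors bijectively onto those of their images. It follows that $\widetilde G$ inherits the interval and local positioning conditions, and that the universal cover is $X(\widetilde G)$. Degrees are preserved, so Theorem~\ref{main} applies to $\widetilde G$.
\end{proof}

\subsection{Extension to even $\Delta$--matroids}
An \emph{even $\Delta$--matroid} is a nonempty family of subsets of a finite set with the exchange property of Lemma~\ref{l:exch}(b). Its basis graph is defined as for matroids. Outside Lemmas~\ref{l:link} and~\ref{l:bip}, the proof of (iii)$\Rightarrow$(i) used the interval condition only through (I1) and (I2). Replacing Lemma~\ref{l:link} by a hypothesis on links, and stopping after Lemma~\ref{l:exch}, we obtain the following.

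\begin{theorem}
Suppose that $X(G)$ is simply connected, that $G$ satisfies \textup{(I1)}, \textup{(I2)}, and the local positioning condition, and that every link of $G$ is the line graph of a finite simple graph. Then $G$ is the basis graph of an even $\Delta$--matroid.
\end{theorem}

The generalized interval condition of \cite{Che,CCO} implies (I1) and (I2). So this proves the difficult implication of \cite[Theorem 6]{CCO}, without the characterization from \cite{Che} used there.

\end{document}
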